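\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CTLs}{\ensuremath{\mathsf{CTL}^*}}
\newcommand{\QCTLs}{\ensuremath{\mathsf{QCTL}^*}}
\newcommand{\QCTLsi}{\ensuremath{\mathsf{QCTL}^*_{\mathrm i}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\until}{\mathbin{\mathbf{U}}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Hierarchical quantified CTL with imperfect information:\\
a short proof of decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \QCTLsi{} extends \CTLs{} with propositional quantifiers that see
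only part of each state. Berthon, Maubert and Murano proved that, under the
tree semantics, model checking is non-elementary decidable for hierarchical
formulas, in which inner quantifiers see at least as much as outer ones. We
give a short proof by translating these formulas into monadic second-order
logic on a single full tree. Boolean and temporal operators receive their
textbook translation. A quantifier with partial observation becomes an
ordinary set quantifier, once its scope is written in the $\mu$-calculus and
each direction is replaced with a representative of its observation class. We
build no automaton and analyse no game. The only results imported for
decidability are Rabin's theorem and its classical fixpoint form.
\end{abstract}

\section{Introduction}

Temporal logics such as \CTLs~\cite{EH86} describe the tree of executions of a
system. Adding quantifiers over the labellings of this tree gives \QCTLs,
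which is as expressive as monadic second-order logic (\MSO)~\cite{LM14}. Since
a labelling can encode a strategy, \QCTLs{} is a convenient target for logics
of strategic reasoning.

A player with imperfect information must act in the same way after any two
histories that she cannot tell apart. To capture this, Berthon, Maubert and
Murano~\cite{BMM16} introduced \QCTLsi, whose quantifiers $\exists^o p$ range
over the labellings that are uniform for an observation $o$. Under the tree
semantics, model checking this logic is undecidable. Their main theorem
restores decidability for \emph{hierarchical} formulas, where observations can
only grow from a quantifier to those in its scope. Similar restrictions appear
in distributed synthesis~\cite{PR90} and in the quantified $\mu$-calculus with
partial observation~\cite{PR05}. The theorem is the basis of the decidability
results for Strategy Logic with imperfect information~\cite{BMMRV17,BMMRV21}.

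The proofs that we know of~\cite{BMM16,BMMRV17,BMMRV21}, and the extension to
pushdown systems~\cite{MMS20}, all adapt the alternating tree automata for
\CTLs{} of~\cite{KVW00}. In~\cite{BMM16}, each subformula has its own set of
directions. Automata pass from one set to another by the \emph{narrowing} of
Kupferman and Vardi~\cite{KV99}, which is applied at disjunctions, at path
quantifiers and at propositional quantifiers. Input trees are related to the
model by lifting and merging. Path formulas require a word automaton, its
product with the model, dual automata, and an argument on acceptance games.

\medskip\noindent
\textbf{Our contribution.}
We prove the same theorem without these constructions. We stay on the full
tree $S^*$, where $S$ is the set of states, and translate each subformula into
\MSO, asking the translation to be correct \emph{only on uniform labellings}.
Let $h$ replace each state with a fixed representative of its observation
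class. Taking the preimage under $h$ makes any labelling uniform, and leaves
uniform labellings unchanged. In a hierarchical formula, the labellings chosen
by outer quantifiers are already uniform for the current one. We may therefore
choose $p$ freely and take the preimage of all labellings at once. On
$\mu$-calculus formulas, this amounts to replacing each modality
$\langle d\rangle$ with $\langle h(d)\rangle$. Imperfect information thus
enters a single case of the induction.

We rely on the classical facts that \MSO{} on a full tree is decidable and
equivalent to the $\mu$-calculus (Theorem~\ref{th-classic}). They say nothing
about observations, and they take the place of the projection and simulation
theorems~\cite{Rab69,MS95} imported in~\cite{BMM16}. A result of this strength
is unavoidable, since the perfect-information case already contains Rabin's
theorem. The narrowing theorem is not imported.

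Several ideas are borrowed. Renaming modalities is the counterpart, for
formulas, of narrowing~\cite{KV99}. The closure property that it yields
(Lemma~\ref{lem-rename}) also follows from the theorem of Courcelle and
Walukiewicz on unfoldings~\cite{CW98}; we prove it directly, by the usual
invariance argument for fixpoints. Indexing the translation by states comes
from~\cite{BMM16}, and the translation of temporal operators into \MSO{} is
standard~\cite{HT87,LM14}. What we add is the reduction on a single tree
(Lemma~\ref{lem-translate}), which shows that this one closure property
suffices.

\medskip\noindent
\textbf{Plan.}
Section~\ref{sec-prelim} fixes notation and Section~\ref{sec-logic} recalls
the logic. The whole proof is in Section~\ref{sec-mc}, and
Section~\ref{sec-conclusion} concludes.

\section{Preliminaries}
\label{sec-prelim}

Let $D$ be a finite alphabet. We write $\epsilon$ for the empty word,
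$\preceq$ for the prefix order on $D^*$, and $\last(u)$ for the last letter of
a nonempty word $u$. A map $h\colon D\to D$ is extended to words letter by
letter. For $P\subseteq D^*$ and $u\in D^*$ we let
\[
u^{-1}P=\{w\mid uw\in P\}
\qquad\text{and}\qquad
h^{-1}P=\{w\mid h(w)\in P\}.
\]
A \emph{valuation} $V$ assigns subsets of $D^*$ to variables. Both operations
apply to valuations, variable by variable. The valuation $V[p\mapsto P]$ sends
$p$ to $P$ and agrees with $V$ elsewhere.

\begin{definition}
A \emph{Kripke structure} $\mathcal S=(S,R,\ell)$ consists of a finite set of
states $S$, a relation $R\subseteq S\times S$ in which every state has a
successor, and a finite set $\ell(s)$ of atomic propositions for each state
$s$. Its \emph{unfolding} from $s_0\in S$ is the labelled tree whose nodes are
the words $s_0s_1\dots s_k$ with $(s_i,s_{i+1})\in R$ for all $i<k$. The
children of a node $u$ are the nodes $us$ with $s\in S$, and its label is
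$\ell(\last(u))$.
\end{definition}

A \emph{path} from a node $u_0$ is an infinite sequence
$\lambda=u_0,u_1,\dots$ in which $u_{i+1}$ is a child of $u_i$. Its suffix
starting at $u_i$ is written $\lambda^i$.

\section{\QCTLs{} with imperfect information}
\label{sec-logic}

The definitions in this section are those of~\cite{BMM16}.

\subsection{Compound Kripke structures}

A Kripke structure is \emph{compound} if
$S\subseteq L_1\times\dots\times L_n$ for finite sets $L_i$ of local states.

\begin{definition}
An \emph{observation} is a finite set $o\subset\mathbb N$. Two states are
\emph{$o$-indistinguishable} if they agree on every component whose index is
in $o$. For $u,v\in S^*$ we write $u\approx_o v$ if $u$ and $v$ have the same
length and are $o$-indistinguishable letter by letter. A labelled tree is
\emph{$o$-uniform in $p$} if any two of its nodes related by $\approx_o$ agree
on $p$.
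\end{definition}

\subsection{Syntax and tree semantics}

\begin{definition}
State formulas $\varphi$ and path formulas $\psi$ are given by
\begin{align*}
\varphi &::= p\mid\neg\varphi\mid\varphi\vee\varphi\mid\E\psi\mid
  \exists^o p.\,\varphi\\
\psi &::= \varphi\mid\neg\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\until\psi
\end{align*}
where $p$ ranges over atomic propositions and $o$ over observations. The
formulas of \QCTLsi{} are the state formulas.
\end{definition}

Let $t$ be a labelled tree, $u$ a node and $\lambda$ a path. Boolean
connectives have their usual meaning, and
\[
\begin{array}{lcl}
t,u\models p &\text{if}& p\text{ is in the label of }u,\\
t,u\models\E\psi &\text{if}& t,\lambda'\models\psi
  \text{ for some path }\lambda'\text{ from }u,\\
t,u\models\exists^o p.\,\varphi &\text{if}& t',u\models\varphi
  \text{ for some }t'\text{ that is $o$-uniform in }p\\
&&\text{and differs from }t\text{ at most in the labelling by }p,\\
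t,\lambda\models\varphi &\text{if}& \varphi
  \text{ holds at the first node of }\lambda,\\
t,\lambda\models\X\psi &\text{if}& t,\lambda^1\models\psi,\\
t,\lambda\models\psi\until\psi' &\text{if}& \text{for some }i,\
  t,\lambda^i\models\psi'\text{ and }t,\lambda^j\models\psi
  \text{ for all }j<i.
\end{array}
\]
The \emph{model-checking problem} takes a compound Kripke structure
$\mathcal S$, a state $s_0$ and a formula $\Phi$. It asks whether $\Phi$ holds
at the root of the unfolding of $\mathcal S$ from $s_0$.

\section{Model checking \QCTLsi}
\label{sec-mc}

\subsection{\MSO{} and the $\mu$-calculus on a full tree}

Let $D$ be a finite nonempty set of directions. We interpret \MSO{} on $D^*$,
with the root $\epsilon$, the order $\preceq$, and a successor $x\mapsto xd$
for each $d\in D$. If all free variables of $\alpha$ are set variables, we
write $V\models\alpha$ when $\alpha$ holds under the valuation $V$.

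The \emph{$\mu$-formulas} are given by
\[
\alpha::=p\mid\neg\alpha\mid\alpha\vee\alpha\mid\langle d\rangle\alpha\mid
\mu p.\,\alpha
\]
where $d\in D$, $p$ is a set variable, and in $\mu p.\,\alpha$ every free
occurrence of $p$ in $\alpha$ is under an even number of negations. A
$\mu$-formula denotes a set $\sem{\alpha}_V\subseteq D^*$. Negation is
complement, disjunction is union,
\[
\sem{p}_V=V(p),\qquad
\sem{\langle d\rangle\alpha}_V=\{w\mid wd\in\sem{\alpha}_V\},
\]
and $\sem{\mu p.\,\alpha}_V$ is the least fixpoint of the monotone map
$P\mapsto\sem{\alpha}_{V[p\mapsto P]}$. We write $V\models\alpha$ if
$\epsilon\in\sem{\alpha}_V$.

\begin{theorem}[Rabin~\cite{Rab69}; Niwi\'nski~\cite{Niw88,Niw97}, Emerson and
Jutla~\cite{EJ91}]
\label{th-classic}
Given $D$:
\begin{enumerate}
\item one can decide whether an \MSO{} sentence holds in $D^*$;
\item from an \MSO{} formula whose free variables are set variables, one can
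compute a $\mu$-formula satisfied by the same valuations of these variables,
and conversely.
\end{enumerate}
\end{theorem}

See~\cite{Tho97,AN01} for textbook accounts. We use the second item only in
the next lemma.

\begin{lemma}[Renaming]
\label{lem-rename}
Given $h\colon D\to D$ and an \MSO{} formula $\alpha$ whose free variables are
set variables, one can compute an \MSO{} formula $\alpha^h$ such that, for
every valuation $V$ of these variables,
\[
V\models\alpha^h\quad\text{iff}\quad h^{-1}V\models\alpha.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{th-classic} we may work with $\mu$-formulas. Obtain $\alpha^h$
by replacing each $\langle d\rangle$ in $\alpha$ with $\langle h(d)\rangle$.
Since $h(\epsilon)=\epsilon$, it is enough to show that
\[
\sem{\alpha}_{h^{-1}V}=h^{-1}\sem{\alpha^h}_V\qquad\text{for all }V.
\]
We use induction on $\alpha$. For variables this is the definition of
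$h^{-1}V$, and $h^{-1}$ commutes with complement and union. For modalities,
$wd\in h^{-1}P$ iff $h(w)h(d)\in P$, which is the claim for
$\langle d\rangle\beta$ when $P=\sem{\beta^h}_V$.

For $\mu p.\,\beta$, let $F(P)=\sem{\beta}_{(h^{-1}V)[p\mapsto P]}$ and
$G(P)=\sem{\beta^h}_{V[p\mapsto P]}$. The induction hypothesis gives
$F(h^{-1}P)=h^{-1}G(P)$ for all $P$. As $h^{-1}$ commutes with arbitrary
unions, the ordinal approximants $F_\xi=\bigcup_{\eta<\xi}F(F_\eta)$ and
$G_\xi=\bigcup_{\eta<\xi}G(G_\eta)$ satisfy $F_\xi=h^{-1}G_\xi$, by induction
on $\xi$. For large $\xi$ they are the two least fixpoints.
\end{proof}

\subsection{Decidability of the hierarchical fragment}

\begin{definition}
A formula is \emph{hierarchical} if $o\subseteq o'$ whenever a quantifier
$\exists^{o'}$ occurs in the scope of a quantifier $\exists^{o}$.
\end{definition}

\begin{theorem}[Berthon, Maubert and Murano~\cite{BMM16}]
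\label{th-main}
For hierarchical \QCTLsi{} formulas with the tree semantics, the
model-checking problem is decidable, and its complexity is non-elementary.
\end{theorem}

Fix a compound structure $\mathcal S=(S,R,\ell)$, a state $s_0$ and a
hierarchical formula $\Phi$, and take $D=S$. Let $A$ be the set of
propositions quantified in $\Phi$. After renaming bound propositions, no
member of $A$ is free in $\Phi$ or labels a state. We use the members of $A$
as set variables. For a valuation $V$ of $A$, let $t_V$ be the unfolding from
$s_0$ in which each $p\in A$ is added to the label of the nodes that lie in
$V(p)$.

Call a subset of $S^*$ \emph{$o$-uniform} if it is closed under $\approx_o$,
and a valuation $o$-uniform if all its values are. Choose one state in each
class of $o$-indistinguishable states, and let $h_o\colon S\to S$ send every
state to the one chosen in its class. We note three facts.
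\begin{enumerate}
\item[(a)] \emph{Every set $h_o^{-1}P$ is $o$-uniform, and $h_o^{-1}P=P$ if
$P$ is $o$-uniform.} Indeed, $w\approx_o w'$ implies $h_o(w)=h_o(w')$, and
$w\approx_o h_o(w)$ for all $w$.

\item[(b)] \emph{For each word $u$, the sets $u^{-1}P$ with $P$ $o$-uniform
are exactly the $o$-uniform sets.} Indeed, $w\approx_o w'$ implies
$uw\approx_o uw'$. Conversely, an $o$-uniform set $Q$ is equal to $u^{-1}P$
for $P=h_o^{-1}(h_o(u)\,Q)$.

\item[(c)] \emph{The trees that are $o$-uniform in $p\in A$ and differ from
$t_V$ at most on $p$ are exactly the trees $t_{V[p\mapsto P]}$ with $P$
$o$-uniform.} Given such a tree, take for $P$ the $\approx_o$-closure of its
set of $p$-labelled nodes. The converse is immediate.
\end{enumerate}

Say that $V$ \emph{fits} a formula if $V$ is $o$-uniform for every observation
$o$ occurring in that formula. It then fits all its subformulas too.

\begin{lemma}[Translation]
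\label{lem-translate}
For every state subformula $\varphi$ of $\Phi$ and every $s\in S$, one can
compute an \MSO{} formula $\varphi_s$ with free variables in $A$ such that,
for every $V$ that fits $\varphi$ and every node $u$ of $t_V$ with
$\last(u)=s$,
\[
t_V,u\models\varphi\quad\text{iff}\quad u^{-1}V\models\varphi_s.
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$, and write $W=u^{-1}V$.

\begin{description}
\item[$\varphi=p$:] If $p\in A$, let $\varphi_s$ be $\epsilon\in p$. Otherwise
let it be true or false according to whether $p\in\ell(s)$.

\item[$\varphi=\neg\theta$ or $\varphi=\theta\vee\theta'$:] Take
$\neg\theta_s$ or $\theta_s\vee\theta'_s$, respectively.

\item[$\varphi=\E\psi$:] We spell out the semantics. For $r\in S$, let
$\mathrm{at}_r(x)$ say that $\last(sx)=r$, that is, either $x$ ends with $r$,
or $x=\epsilon$ and $r=s$. Let $\mathrm{path}(B)$ say that $B$ is an infinite
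branch of $S^*$ starting at $\epsilon$, and that $(r,d)\in R$ whenever
$\mathrm{at}_r(x)$ and $xd\in B$. Both are \MSO{} conditions. The paths from
$u$ are exactly the sequences $\lambda=uw_0,uw_1,\dots$ such that
$B=\{w_0\prec w_1\prec\cdots\}$ satisfies $\mathrm{path}(B)$.

For an \MSO{} formula $\alpha$, let $\alpha|_x$ be its relativisation to the
subtree at $x$: quantifiers are restricted to $\{y\mid x\preceq y\}$, and
$\epsilon$ is replaced with $x$. Thus $\alpha|_x$ holds under $W$ at $x=w$ iff
$w^{-1}W\models\alpha$. Translate $\psi$ by keeping its Boolean connectives
and setting
\begin{align*}
[\theta](x)&=\textstyle\bigvee_{r\in S}
  \bigl(\mathrm{at}_r(x)\wedge\theta_r|_x\bigr)
  \quad\text{for maximal state subformulas }\theta,\\
[\X\chi](x)&=\textstyle\bigvee_{d\in S}
  \bigl(xd\in B\wedge[\chi](xd)\bigr),\\
[\chi\until\chi'](x)&=\exists y\in B.\;x\preceq y\wedge[\chi'](y)\wedge
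  \forall z.\,\bigl(x\preceq z\prec y\to[\chi](z)\bigr).
\end{align*}
For $\lambda$ and $B$ as above, $t_V,\lambda^i\models\chi$ iff $[\chi](w_i)$
holds under $W$. In the first clause this is the induction hypothesis at the
node $uw_i$, because $\last(uw_i)=\last(sw_i)$ and
$(uw_i)^{-1}V=w_i^{-1}W$. The other clauses are the definitions of $\X$ and
$\until$. So we take
$\varphi_s=\exists B.\;\mathrm{path}(B)\wedge[\psi](\epsilon)$.

\item[$\varphi=\exists^o p.\,\theta$:] Using Lemma~\ref{lem-rename}, take
\[
\varphi_s=\exists p.\,(\theta_s)^{h_o}.
\]
Since $V$ fits $\varphi$, it is $o$-uniform, and so is $W$ by~(b). Since
$\Phi$ is hierarchical, every observation $o'$ in $\theta$ contains $o$, so
$\approx_{o'}$ refines $\approx_o$. Hence every $o$-uniform valuation fits
$\theta$. Therefore $t_V,u\models\varphi$
\[
\begin{array}{@{}llll@{}}
\text{iff}& t_{V[p\mapsto P]},u\models\theta
  &\text{for some $o$-uniform }P &\text{by (c),}\\[2pt]
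\text{iff}& W[p\mapsto u^{-1}P]\models\theta_s
  &\text{for some $o$-uniform }P &\text{by induction,}\\[2pt]
\text{iff}& W[p\mapsto Q]\models\theta_s
  &\text{for some $o$-uniform }Q &\text{by (b),}\\[2pt]
\text{iff}& h_o^{-1}\bigl(W[p\mapsto Q]\bigr)\models\theta_s
  &\text{for some }Q\subseteq S^* &\text{by (a), as }h_o^{-1}W=W,\\[2pt]
\text{iff}& W[p\mapsto Q]\models(\theta_s)^{h_o}
  &\text{for some }Q\subseteq S^* &\text{by Lemma~\ref{lem-rename}.}
\end{array}
\]
The last line says that $W\models\varphi_s$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $V$ send every variable to $\emptyset$. Then $V$ fits $\Phi$, the tree
$t_V$ is the unfolding of $\mathcal S$ from $s_0$, and $s_0^{-1}V=V$. By
Lemma~\ref{lem-translate}, $\Phi$ holds at the root of the unfolding iff
$\Phi_{s_0}$ holds in $S^*$ when all its free variables are empty. This is
decidable by Theorem~\ref{th-classic}.

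As in~\cite{BMM16}, the lower bound is inherited from perfect information. One
state with a loop is enough: its unfolding is a single infinite path, on which
every labelling is uniform. Given a formula of quantified linear-time temporal
logic, quantify its free propositions existentially, put $\E$ before each
temporal operator, and give every quantifier the observation $\emptyset$. The
result is hierarchical and of linear size, and it holds in this structure iff
the given formula is satisfiable. That satisfiability problem has no
elementary algorithm~\cite{SVW87}.
\end{proof}

\begin{remark}
The procedure can be run within a tower of exponentials of height $O(|\Phi|)$.
The usual proof of Theorem~\ref{th-classic} turns an \MSO{} formula with $k$
nested quantifier blocks into a parity tree automaton at the cost of $k+O(1)$
exponentials. It translates between automata and $\mu$-formulas in elementary
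time, and describes an automaton in \MSO{} with $O(1)$ blocks. So
Lemma~\ref{lem-rename} spends $k+O(1)$ exponentials and returns a formula with
$O(1)$ blocks. Every other operator adds $O(1)$ blocks. By induction, the
number of nested blocks in $\varphi_s$ plus the number of exponentials needed
to compute it is $O(|\varphi|)$.
\end{remark}

\section{Conclusion and future work}
\label{sec-conclusion}

Hierarchical \QCTLsi{} reduces to \MSO{} on one full tree. The hierarchy is
used at a single point, where it lets us assume that the labellings already
chosen are left unchanged by the map that makes the new one uniform.

The argument does not depend on synchrony. Lemma~\ref{lem-rename} holds for
every monoid morphism $h\colon D^*\to D^*$, if $\langle h(d)\rangle$ is read
as a possibly empty string of modalities. Facts (a)--(c) only need $\approx_o$
to be the kernel of an idempotent morphism $h_o$. The same proof therefore
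covers quantifiers that do not notice visits to certain states, which $h_o$
then erases, provided the relations of inner quantifiers refine those of outer
ones. This is a form of asynchronous observation, akin to that
of~\cite{PR05}.

We have not tried to save exponentials. The automata of~\cite{BMM16} grow by
one exponential per nested propositional quantifier, and~\cite{BMMRV21} gives
exact bounds in terms of simulation depth. It would be interesting to recover
these finer estimates with a translation as short as the one above.

\begin{thebibliography}{99}

\bibitem{AN01}
A.~Arnold and D.~Niwi\'nski.
\emph{Rudiments of $\mu$-calculus}. North-Holland, 2001.

\bibitem{BMM16}
R.~Berthon, B.~Maubert and A.~Murano.
Quantified CTL with imperfect information. arXiv:1611.03524, 2016.

\bibitem{BMMRV17}
R.~Berthon, B.~Maubert, A.~Murano, S.~Rubin and M.~Y. Vardi.
Strategy logic with imperfect information. In \emph{LICS}, 2017.
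arXiv:1805.12592.

\bibitem{BMMRV21}
R.~Berthon, B.~Maubert, A.~Murano, S.~Rubin and M.~Y. Vardi.
Strategy logic with imperfect information.
\emph{ACM Trans. Comput. Log.}, 22(1), 2021. arXiv:2003.04730.

\bibitem{CW98}
B.~Courcelle and I.~Walukiewicz.
Monadic second-order logic, graph coverings and unfoldings of transition
systems. \emph{Ann. Pure Appl. Logic}, 92(1):35--62, 1998.

\bibitem{EH86}
E.~A. Emerson and J.~Y. Halpern.
``Sometimes'' and ``not never'' revisited: on branching versus linear time
temporal logic. \emph{J. ACM}, 33(1):151--178, 1986.

\bibitem{EJ91}
E.~A. Emerson and C.~S. Jutla.
Tree automata, mu-calculus and determinacy.
In \emph{FOCS}, pages 368--377, 1991.

\bibitem{HT87}
T.~Hafer and W.~Thomas.
Computation tree logic CTL$^*$ and path quantifiers in the monadic theory of
the binary tree. In \emph{ICALP}, pages 269--279, 1987.

\bibitem{KV99}
O.~Kupferman and M.~Y. Vardi.
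Church's problem revisited. \emph{Bull. Symb. Log.}, 5(2):245--263, 1999.

\bibitem{KVW00}
O.~Kupferman, M.~Y. Vardi and P.~Wolper.
An automata-theoretic approach to branching-time model checking.
\emph{J. ACM}, 47(2):312--360, 2000.

\bibitem{LM14}
F.~Laroussinie and N.~Markey.
Quantified CTL: expressiveness and complexity.
\emph{Log. Methods Comput. Sci.}, 10(4:17), 2014.

\bibitem{MMS20}
B.~Maubert, A.~Murano and O.~Serre.
Reasoning about strategies on collapsible pushdown arenas with imperfect
information. arXiv:2007.15458, 2020.

\bibitem{MS95}
D.~E. Muller and P.~E. Schupp.
Simulating alternating tree automata by nondeterministic automata: new results
and new proofs of the theorems of Rabin, McNaughton and Safra.
\emph{Theor. Comput. Sci.}, 141:69--107, 1995.

\bibitem{Niw88}
D.~Niwi\'nski.
Fixed points vs.\ infinite generation. In \emph{LICS}, pages 402--409, 1988.

\bibitem{Niw97}
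D.~Niwi\'nski.
Fixed point characterization of infinite behavior of finite-state systems.
\emph{Theor. Comput. Sci.}, 189:1--69, 1997.

\bibitem{PR05}
S.~Pinchinat and S.~Riedweg.
A decidable class of problems for control under partial observation.
\emph{Inf. Process. Lett.}, 95(4):454--460, 2005.

\bibitem{PR90}
A.~Pnueli and R.~Rosner.
Distributed reactive systems are hard to synthesize.
In \emph{FOCS}, pages 746--757, 1990.

\bibitem{Rab69}
M.~O. Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Trans. Amer. Math. Soc.}, 141:1--35, 1969.

\bibitem{SVW87}
A.~P. Sistla, M.~Y. Vardi and P.~Wolper.
The complementation problem for B\"uchi automata with applications to temporal
logic. \emph{Theor. Comput. Sci.}, 49:217--237, 1987.

\bibitem{Tho97}
W.~Thomas.
Languages, automata, and logic. In \emph{Handbook of Formal Languages},
volume~3, pages 389--455. Springer, 1997.

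\end{thebibliography}

\end{document}
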